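# Universality of Approximate Message Passing with Arbitrary Lipschitz Denoisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate message passing (AMP) estimates a signal $\beta_0$ from $y=A\beta_0+w$ by calling a denoiser repeatedly, and state evolution predicts its error. For general non-separable denoisers, this prediction has been proved only for Gaussian and other rotationally invariant matrices. We prove it for every Lipschitz denoiser and two classes of matrices without rotational invariance. For matrices with independent sub-Gaussian entries, we obtain an exponential concentration inequality that holds for every signal. For randomly signed and permuted Fourier-type matrices, we prove the state evolution of orthogonal AMP for bounded signals and denoisers. We also determine exactly when a general Lipschitz AMP recursion is universal over rectangular matrices with independent entries: the Gaussian mean of each nonlinearity must have no coordinate of order $\sqrt n$.

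## 1 Introduction

We consider the recovery of a signal $\beta_0\in\mathbb R^N$ from the measurements
$$y=A\beta_0+w, \tag{1}$$
where $A\in\mathbb R^{n\times N}$ is known, $w$ is noise, and $\delta=n/N$ is of constant order.

Approximate message passing [1] reduces (1) to a sequence of denoising problems. Its analysis rests on state evolution, the statement that the input to each denoiser behaves like $\beta_0$ plus white Gaussian noise of a computable variance. For Gaussian $A$ and separable denoisers, this was proved by Bayati and Montanari [2], and with exponential concentration by Rush and Venkataramanan [3].

Good denoisers for images are not separable [4, 5]. Ma, Rush and Baron [6] extended the concentration result to sliding-window denoisers and Markov signals, as a step toward the denoisers of compressive imaging. General Lipschitz denoisers were later treated by Berthier, Montanari and Nguyen [7] and by Reeves [8] for Gaussian matrices, and by Fletcher et al. [9] for rotationally invariant ones. These proofs need rotational invariance. Imaging systems, however, use $\pm1$ patterns or scrambled fast transforms [10].

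For separable denoisers, universality is well understood, both for independent entries [11, 12, 13] and for structured matrices [14, 15, 16]. For non-separable denoisers, the closest work is that of Lovig, Wang and Fan [17], who consider independent entries. They show by example that Lipschitz continuity does not make all AMP iterates universal. They then prove asymptotic universality for functions that can be approximated by polynomials with a "bounded composition property". They verify this condition for local denoisers, for spectral denoisers with generic signals, and for separable maps composed with generic linear maps. For subsampled transforms, state evolution with image denoisers has been observed numerically [18], and we know of no proof for general denoisers.

### 1.1 AMP Algorithms for General Denoisers

Let $\eta_t:\mathbb R^N\to\mathbb R^N$ be denoisers, and let $A^*$ be the transpose of $A$. Starting from $\beta^0=0$ and $z^{-1}=0$, AMP computes
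$$z^t=y-A\beta^t+\lambda_tz^{t-1},\qquad v^t=\beta^t+A^*z^t,\qquad \beta^{t+1}=\eta_t(v^t). \tag{2}$$
When $A$ has orthogonal rows, one uses orthogonal AMP, also called turbo compressed sensing [18, 19]:
$$v^t=\beta^t+A^*(y-A\beta^t),\qquad \beta^{t+1}=\tilde\eta_t(v^t):=c_t\big(\eta_t(v^t)-\alpha_tv^t\big). \tag{3}$$
The scalars $c_t$ are free, and $\lambda_t,\alpha_t$ are specified in Section 2.2. In both algorithms the estimate of the signal is $\eta_t(v^t)$.

### 1.2 Contributions and Outline

Theorem 1 proves exponential concentration for (2) with every Lipschitz denoiser and every matrix with independent sub-Gaussian entries. It applies even to the counterexample of [17]. There the residual $z^t$ is not universal, but we show that $v^t$ and the estimation error are. Theorem 2 proves state evolution for (3) with scrambled transforms. Theorem 3 gives a necessary and sufficient condition for the universality of a general AMP recursion.

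The proofs never expand or approximate the denoiser. They rest on two arguments.

The first shows that any algorithm making a fixed number of bounded, slightly noisy matrix–vector queries has the same law under $A$ as under a Gaussian matrix, up to a factor $e^{o(n)}$. This combines Lindeberg replacement [20] with the likelihood-ratio bound behind the Laplace mechanism of differential privacy [21]. Dembo, Lubetzky and Zeitouni [22] earlier used a subexponential comparison of laws to prove universality for asymmetric Langevin dynamics.

The second shows that an arbitrary denoiser, seen through a random permutation, acts as a randomized separable one. This is a rigorous version of the interleaver heuristic from turbo coding, which is discussed for vector AMP in [23].

Section 2 states the results. Section 3 proves Theorem 1 from a concentration lemma, which is proved in Section 4. Sections 5 and 6 prove Theorems 2 and 3. The appendices contain the cited facts and the Gaussian case.

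## 2 Main Results

### 2.1 Definitions and Assumptions

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. Fix a constant $L\ge2$. A function $\Phi:\mathbb R^N\to\mathbb R$ is *pseudo-Lipschitz* (PL) if
$$|\Phi(v)-\Phi(v')|\le L\Big(1+\frac{\|v\|+\|v'\|}{\sqrt N}\Big)\frac{\|v-v'\|}{\sqrt N}.$$

**Assumptions.**

*Signal:* $\beta_0$ is deterministic and $\|\beta_0\|\le L\sqrt N$. A random signal independent of $(A,w)$ is handled by conditioning.

*Denoiser functions:* Each $\eta_t$ is $L$-Lipschitz and $\|\eta_t(0)\|\le L\sqrt N$.

*Matrix:* One of the following holds.

- **(I)** The entries are independent, with $\mathbb EA_{ij}=0$, $\mathbb EA_{ij}^2=1/n$ and $\mathbb E\exp(nA_{ij}^2/L^2)\le2$. Also $1/L\le\delta\le L$.
- **(S)** $A=HD\Pi$, where $D$ is a diagonal matrix of i.i.d. uniform signs and $\Pi$ is an independent uniform permutation matrix. The ratio $\delta\in(0,1)$ is fixed, and the deterministic matrix $H$ satisfies
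$$HH^*=\delta^{-1}I,\qquad \max_{i,j}|(H^*H-I)_{ij}|\le N^{-1/2+o(1)}.$$

For example, choose $n$ random rows of a Hadamard, cosine or real Fourier matrix, normalized to be orthogonal, and multiply by $\delta^{-1/2}$. By Hoeffding's inequality, the result almost surely satisfies the conditions on $H$.

*Noise:* $w=\sigma w'$ with $0\le\sigma\le L$. The vector $w'$ is independent of $A$. Its entries are independent, with mean $0$, variance $1$ and $\mathbb E\exp(w_i'^2/L^2)\le2$.

### 2.2 Performance Guarantees

Let $Z\sim\mathcal N(0,I_N)$. For $\tau>0$ put
$$\operatorname{div}_\tau\eta=\tau^{-1}\,\mathbb E\langle Z,\eta(\beta_0+\tau Z)\rangle,$$
which is the expected divergence of $\eta$ by Stein's lemma. Put $\operatorname{div}_0\eta=0$. The state evolution and Onsager coefficients of (2) are
$$\tau_0^2=\sigma^2+\frac{\|\beta_0\|^2}{n},\qquad \tau_{t+1}^2=\sigma^2+\frac{\mathbb E\|\eta_t(\beta_0+\tau_tZ)-\beta_0\|^2}{n},\qquad \lambda_{t+1}=\frac{\operatorname{div}_{\tau_t}\eta_t}{n}. \tag{4}$$

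**Theorem 1.** *Assume (I), and run (2) with the coefficients (4). For every $t\ge0$, every PL function $\Phi$ and every $\epsilon\in(0,1)$,*
$$P\Big(\big|\Phi(v^t)-\mathbb E\Phi(\beta_0+\tau_tZ)\big|\ge\epsilon+Kn^{-1/30}\Big)\le Ke^{-\kappa n\epsilon^2},$$
*where $K,\kappa>0$ depend only on $t$ and $L$.*

For (3), let $\Omega=\delta^{-1}-1$ and define instead
$$\tau_0^2=\sigma^2+\Omega\frac{\|\beta_0\|^2}{N},\qquad \tau_{t+1}^2=\sigma^2+\Omega\frac{\mathbb E\|\tilde\eta_t(\beta_0+\tau_tZ)-\beta_0\|^2}{N},\qquad \alpha_t=\frac{\operatorname{div}_{\tau_t}\eta_t}{N}. \tag{5}$$

**Theorem 2.** *Assume (S), Gaussian noise and $|c_t|\le L$. Suppose that $\beta_0$ and the values of each $\eta_t$ lie in $[-L,L]^N$. Run (3) with the coefficients (5). For every $t\ge0$ and every sequence of PL functions $\Phi$,*
$$\Phi(v^t)-\mathbb E\Phi(\beta_0+\tau_tZ)\to0\quad\text{in probability as }N\to\infty.$$

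**Remarks.**

(1) After enlarging $L$, the squared error $\Phi(v)=\|\eta_t(v)-\beta_0\|^2/N$ is PL, and so are the losses considered in [6]. The function $\Phi$ need not be an average over coordinates.

(2) The Onsager coefficients can be estimated from the data. By Lemma 1 below, changing them by at most $e\le 1$ moves $v^t$ by $O(e\sqrt N)$. By induction, Theorem 1 therefore also holds when $\lambda_{t+1}$ is replaced by a PL function of $v^t$ whose Gaussian mean is $\lambda_{t+1}$. This covers the empirical derivative used in [6].

(3) Theorem 2 is false without the permutation, even if the rows are chosen at random. Take $\sigma=0$ and $\|\beta_0\|=\sqrt N$. Signs and row subsets give at most $4^N$ matrices, so $v^0$ lies in a set $\mathcal V$ of at most $4^N$ points. The PL function $\Phi=\operatorname{dist}(\cdot,\mathcal V)/\sqrt N$ vanishes at $v^0$. A ball of radius $r\sqrt N$ has standard Gaussian measure at most $(er^2)^{N/2}$, so $\mathbb E\Phi(\beta_0+\tau_0Z)\ge\tau_0/8-o(1)$.

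(4) The number of iterations is fixed throughout. We do not claim that the exponent $1/30$ is sharp, and the proof of Theorem 2 gives no rate.

### 2.3 An Exact Criterion for the General Recursion

Fix $T$. For odd $k$ let $A_k=A$ and $n_k=n$. For even $k$ let $A_k=A^*$ and $n_k=N$. Write $j\prec k$ if $1\le j<k$ and $k-j$ is odd. Define $x=x(A)=(x^1,\dots,x^T)$, with $x^k\in\mathbb R^{n_k}$, by
$$x^k=A_kf_k(x)-\sum_{j\prec k}\lambda_{kj}f_j(x). \tag{6}$$
Here $f_k$ takes values in $\mathbb R^{n_{k-1}}$ and depends only on $(x^j)_{j\prec k}$. We assume that $f_k$ is $L$-Lipschitz, $\|f_k(0)\|\le L\sqrt n$ and $|\lambda_{kj}|\le L$.

The state evolution of (6) is the centered Gaussian family $\mathbf Z=(Z^1,\dots,Z^T)$ defined recursively as follows. Vectors of opposite parity are independent. For $k,l$ of equal parity,
$$\mathbb E\,Z^k(Z^l)^*=\Sigma_{kl}I,\qquad \Sigma_{kl}=\tfrac1n\mathbb E\langle f_k(\mathbf Z),f_l(\mathbf Z)\rangle.$$
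The other entries of $\Sigma$ are zero. We require the coefficients to satisfy
$$\mathbb E\langle Z^j,f_k(\mathbf Z)\rangle=n\sum_{i\prec k}\lambda_{ki}\Sigma_{ij}\qquad(j\prec k). \tag{7}$$
The usual Onsager coefficients do so by Stein's lemma. The matrix $\Sigma$ may be singular. Finally, put
$$\bar u^k=\mathbb Ef_k(\mathbf Z).$$

For a sequence of such recursions with $n\to\infty$, we say that *state evolution holds* if $n^{-1/2}(\phi(x)-\mathbb E\phi(\mathbf Z))\to0$ in probability for every sequence of $1$-Lipschitz functions $\phi$.

**Theorem 3.** *Let $1/L\le\delta\le L$. The following are equivalent.*

1. *$\max_k\|\bar u^k\|_\infty=o(\sqrt n)$.*
2. *State evolution holds for every sequence of matrices satisfying (I).*
3. *State evolution holds when the entries of $A$ are i.i.d. uniform on $\{\pm n^{-1/2}\}$.*

Thus the mechanism in the example of [17], a single coordinate of order $\sqrt n$, is the only obstruction to universality.

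For convergence in probability in Theorems 1 and 3, the sub-Gaussian condition on $A$ can be weakened to uniform integrability of $(\sqrt nA_{ij})^4$. Indeed, truncate $\sqrt nA_{ij}$ at a large constant and standardize. By Latała's inequality [24], the change in $A$ has small expected operator norm, and Lemma 1 applies.

### 2.4 An Example

Suppose that $\mathbb E\|\eta_t(\beta_0+\tau_tZ)-\beta_0\|^2\le\mu N\tau_t^2$ for some $\mu<1$. This is the condition used in [5]. Then (4) gives $\tau_{t+1}^2\le\sigma^2+(\mu/\delta)\tau_t^2$.

For (3) we have $\alpha_t^2\le\mu$. With $c_t=1/(1-\alpha_t)$, (5) gives
$$\tau_{t+1}^2\le\sigma^2+\Omega\,\frac{\mu-\alpha_t^2}{(1-\alpha_t)^2}\,\tau_t^2\le\sigma^2+\frac{(1-\delta)\mu}{\delta(1-\mu)}\,\tau_t^2.$$
Both bounds contract whenever $\delta>\mu$. Hence the measurement rate predicted in [5] for Gaussian matrices also suffices for $\pm1$ matrices and for scrambled transforms. In the second case an iteration costs $O(N\log N)$ operations and one call to the denoiser.

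## 3 Proof of Theorem 1

### 3.1 Proof Notation

Constants $C,c>0$ depend only on $L$ and the number of steps, and we may assume that $n$ is large. In Sections 3 and 4,
$$M=n^{1/30},\qquad 1/M\le\epsilon\le1.$$
An event holds *with overwhelming probability* (w.o.p.) if its probability is at least $1-Ce^{-cn\epsilon^2}$. For scalars or vectors, $X\approx Y$ means $\|X-Y\|\le C\epsilon\sqrt n$.

Let $[v]_m$ be the coordinatewise clipping of $v$ to $[-m,m]$, and let $\operatorname{ex}_m(v)=\|v-[v]_m\|$. Both maps are $1$-Lipschitz. The *defect* of a sequence $x'$ is
$$\operatorname{def}_A(x')=\sum_k\Big\|x'^k-A_kf_k(x')+\sum_{j\prec k}\lambda_{kj}f_j(x')\Big\|.$$

**Lemma 1 (Stability).** *If $\|A\|$ and $\|A'\|$ are bounded by a constant, then*
$$\|x(A)\|\le C\sqrt n,\qquad \|x'-x(A)\|\le C\operatorname{def}_A(x'),\qquad \|x(A')-x(A)\|\le C\sqrt n\,\|A'-A\|.$$
*This does not require (7).*

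*Proof.* The first two bounds follow by induction on $k$ from the Lipschitz property. The third is the second with $x'=x(A')$. ∎

By Fact 2, $\|A\|\le C$ w.o.p. We use this without further mention.

### 3.2 Comparison Lemma

Let $\zeta^k\in\mathbb R^{n_k}$, $k\le T$, have i.i.d. entries with density $p(s)=1/(\pi\cosh s)$, independent of $A$. A *query procedure* produces a transcript $r=(r^1,\dots,r^T)$ by
$$r^k=A_ka^k+\theta\zeta^k,$$
where $\theta>0$ and $a^k$ is any measurable function of $r^1,\dots,r^{k-1}$ with $\|a^k\|_\infty\le M$.

**Lemma 2.** *Let $A$ satisfy (I), and let $G$ have i.i.d. $\mathcal N(0,1/n)$ entries. Suppose that $b:=TM/(\theta\sqrt n)\le1$. For every query procedure and every measurable set $E$ of transcripts,*
$$P_A(r\in E)\le\exp\big(C(M/\theta)^3\sqrt n\big)\,P_G(r\in E).$$

*Proof.* Given the matrix, the density of the transcript at $r$ is
$$F=\prod_{k=1}^T\prod_{i=1}^{n_k}\frac1\theta\,p\Big(\frac{r_i^k-(A_ka^k)_i}{\theta}\Big).$$
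Once $r$ is fixed, the vectors $a^k$ are fixed too, so the adaptivity of the procedure plays no further role.

Fix $r$ and all entries of the matrix but one, and regard $F$ as a function of $s=\sqrt nA_{ij}$. This entry occurs in at most $T$ factors. The first three derivatives of $\log p$ are bounded by $1$. Hence $|(\log F)^{(m)}|\le b^m$ for $m=1,2,3$, which gives
$$F(0)e^{-b|s|}\le F(s)\le F(0)e^{b|s|},\qquad |F'''(s)|\le5b^3F(s).$$
Let $g$ be standard Gaussian. The variables $\sqrt nA_{ij}$ and $g$ have the same first two moments. Taylor's theorem and the sub-Gaussian bound give
$$\big|\mathbb EF(\sqrt nA_{ij})-\mathbb EF(g)\big|\le Cb^3F(0)\le C'b^3\,\mathbb EF(g).$$
Replace the $nN$ entries one at a time, averaging over the others. At every $r$, the ratio of the two transcript densities is at most $(1+C'b^3)^{nN}$. ∎

### 3.3 Main Concentration Lemma

**Lemma 3.** *Consider (6) under (I) and (7). Suppose that $\operatorname{ex}_{M/4}(\bar u^k)\le L\epsilon\sqrt n$ for all $k$. Then, for every $1$-Lipschitz $\phi$, w.o.p. $\phi(x)\approx\mathbb E\phi(\mathbf Z)$.*

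The proof is in Section 4.

### 3.4 Proof of Theorem 1

Put $q_0\equiv\beta_0$, $q_t(h)=\beta_0-\eta_{t-1}(\beta_0+h)$ and $h^t=v^t-\beta_0$. Then (2) becomes
$$z^t=Aq_t(h^{t-1})+w+\lambda_tz^{t-1},\qquad h^t=A^*z^t-q_t(h^{t-1}). \tag{8}$$
Given $w$, this has the form (6) in the variables $z^t-w$ and $h^t$. Below, $t$ ranges over the iterations up to the one in the theorem.

The means $\bar q^t=\mathbb Eq_t(\tau_{t-1}Z)$ may violate the hypothesis of Lemma 3. We deal with this by moving their large coordinates into the noise.

**Heavy coordinates.** Let $S=\{j:\max_t|\bar q^t_j|>M/4\}$. Let $\mathsf P$ be the coordinate projection onto $S$, and $\mathsf P^\perp=I-\mathsf P$. Then $|S|\le Cn/M^2\le C\epsilon^2n$. Each coordinate of $q_t(\tau_{t-1}Z)$ has bounded variance by Fact 1, so
$$\mathbb E\|\mathsf P(q_t(\tau_{t-1}Z)-\bar q^t)\|^2\le C\epsilon^2n. \tag{9}$$
Set $d^t=w+A\mathsf P\bar q^t$. We claim that w.o.p. $\|A\mathsf P\|\le C$, $\|w\|\le C\sqrt n$, and
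$$\|d^t\|\approx\big(n\sigma^2+\|\mathsf P\bar q^t\|^2\big)^{1/2},\qquad \mathsf PA^*d^t\approx\mathsf P\bar q^t,\qquad \operatorname{ex}_{M/4}(d^t)\approx0. \tag{10}$$
Let $B$ consist of the columns of $A$ indexed by $S$, together with $w'/\sqrt n$. Then $d^t=B(\bar q^t_S,\sigma\sqrt n)$, and $\|B^*B-I\|\le C\epsilon$ w.o.p. by Fact 2. This gives all the claims except the last. For the last, the coordinates of $d^t$ are independent and uniformly sub-Gaussian, so
$$\mathbb E\exp\big(c(|d_i^t|-M/4)_+^2\big)\le1+Ce^{-cM^2},$$
and Markov's inequality applies. From now on we condition on $(A\mathsf P,w)$ with these properties.

**An auxiliary recursion.** Form $A'$ from $A$ by replacing the columns in $S$ with independent copies. Then $A'$ satisfies (I) and is independent of $(A\mathsf P,w)$. With $\hat z^{-1}=0$, define
$$\hat b^t=A'\mathsf P^\perp q_t(\hat h^{t-1})+\hat\lambda_t\hat z^{t-1},\qquad \hat z^t=\hat b^t+d^t,\qquad \hat h^t=A'^*\hat z^t-\mathsf P^\perp q_t(\hat h^{t-1}),$$
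where
$$n\hat\tau_t^2=\|d^t\|^2+\mathbb E\|\mathsf P^\perp q_t(\hat\tau_{t-1}Z)\|^2,\qquad n\hat\tau_{t-1}\hat\lambda_t=-\mathbb E\langle Z,\mathsf P^\perp q_t(\hat\tau_{t-1}Z)\rangle,$$
and $\hat\lambda_t=0$ if $\hat\tau_{t-1}=0$.

This is an instance of (6) with $x^{2t+1}=\hat b^t$, $x^{2t+2}=\hat h^t$, $f_{2t+1}=\mathsf P^\perp q_t(\hat h^{t-1})$ and $f_{2t+2}=\hat b^t+d^t$. Condition (7) follows by regressing $Z^j$ on $Z^{k-1}$. In its state evolution, $\hat h^t$ has variance $\hat\tau_t^2$.

Compare these definitions with (4). By (9), (10) and induction,
$$|\hat\tau_t-\tau_t|\le C\epsilon,\qquad |\hat\tau_{t-1}\hat\lambda_t-\tau_{t-1}\lambda_t|\le C\epsilon.$$
Since $|\lambda_t|,|\hat\lambda_t|\le C$, we also have $\hat\tau_{t-1}|\hat\lambda_t-\lambda_t|\le C\epsilon$.

The mean of $f_{2t+2}$ is $d^t$. The mean of $f_{2t+1}$ is within $C\epsilon\sqrt n$ of $\mathsf P^\perp\bar q^t$, whose entries are bounded by $M/4$. Thus Lemma 3 applies, with a larger $L$. Norms of Lipschitz maps are Lipschitz test functions, so w.o.p.
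$$\mathsf P\hat h^t\approx0,\qquad \mathsf PA^*\hat b^t\approx0,\qquad \mathsf Pq_t(\hat h^{t-1})\approx\mathsf P\bar q^t,\qquad \|\hat z^t\|\le(\hat\tau_t+C\epsilon)\sqrt n. \tag{11}$$
For the first three relations we used $|S|\le C\epsilon^2n$ and (9) to bound the Gaussian means.

**Return to AMP.** Because $A'\mathsf P^\perp=A\mathsf P^\perp$, the errors made by $(\hat z,\hat h)$ in the two equations of (8) are exactly
$$A\mathsf P\big(\bar q^t-q_t(\hat h^{t-1})\big)+(\hat\lambda_t-\lambda_t)\hat z^{t-1}$$
and
$$\mathsf P\hat h^t-\mathsf PA^*\hat b^t-\big(\mathsf PA^*d^t-\mathsf P\bar q^t\big)+\mathsf P\big(q_t(\hat h^{t-1})-\bar q^t\big).$$
Both are $\approx0$ by (10) and (11). Lemma 1 gives $h^t\approx\hat h^t$. Lemma 3 then shows that w.o.p. $\phi(v^t)\approx\mathbb E\phi(\beta_0+\tau_tZ)$, for each $1$-Lipschitz $\phi$.

Finally, compose $\Phi$ with the projection onto a ball of radius $C\sqrt N$, with $C$ large. The result is $C'/\sqrt N$-Lipschitz. It agrees with $\Phi$ at $v^t$ w.o.p., and its Gaussian mean differs by an exponentially small amount. Hence $|\Phi(v^t)-\mathbb E\Phi(\beta_0+\tau_tZ)|\le C\epsilon$ w.o.p., for every $\epsilon\in[1/M,1]$. Rescaling $\epsilon$ proves the theorem. ∎

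## 4 Proof of Lemma 3

### 4.1 Preliminaries

Define the $C$-Lipschitz function
$$\Delta(x)=\sum_k\big(\operatorname{ex}_{M/2}(x^k)+\operatorname{ex}_{M/2}(f_k(x))\big).$$
By Fact 1, each coordinate $\xi$ of $Z^k$ or of $f_k(\mathbf Z)-\bar u^k$ satisfies $\mathbb E(|\xi|-M/4)_+^2\le C/M^2$. Together with the hypothesis on $\bar u^k$, this gives $\mathbb E\Delta(\mathbf Z)\approx0$.

Take $\theta=M^{-3}$ and define the clipped recursion
$$a^k=[f_k(\tilde x)]_M,\qquad \hat x^k=A_ka^k-\sum_{j\prec k}\lambda_{kj}a^j,\qquad \tilde x^k=[\hat x^k+\theta\zeta^k]_M. \tag{12}$$
This is a query procedure, and $\tilde x$ is a function of its transcript.

Let $\mathcal E$ be the event that $\|A\|\le C$ and $\sum_k\|\zeta^k\|_1\le Cn$. It holds w.o.p. On $\mathcal E$,
$$\|\tilde x^k-[\hat x^k]_M\|^2\le2M\theta\|\zeta^k\|_1\le Cn/M^2,\qquad\text{so}\qquad \tilde x^k\approx[\hat x^k]_M. \tag{13}$$
By induction, all the vectors $a^k,\hat x^k,\tilde x^k$ have norm at most $C\sqrt n$ on $\mathcal E$.

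### 4.2 Step 1: Gaussian Matrices

Suppose that $A$ is Gaussian. By Lemma 6 in Appendix B, w.o.p. $\phi(x)\approx\mathbb E\phi(\mathbf Z)$ and $\Delta(x)\approx0$. Induction on $k$, using (13), gives $a^k\approx f_k(x)$, then $\hat x^k\approx x^k$, and then $\tilde x^k\approx[x^k]_M\approx x^k$. Therefore w.o.p.
$$\phi(\tilde x)\approx\mathbb E\phi(\mathbf Z),\qquad \Delta(\tilde x)\approx0. \tag{14}$$

### 4.3 Step 2: Changing the Matrix

The event (14) depends only on the transcript. By Lemma 2, passing to a general $A$ multiplies its failure probability by at most
$$\exp(CM^{12}\sqrt n)=\exp(Cn^{9/10}).$$
Since $n\epsilon^2\ge n^{14/15}$, (14) holds w.o.p. under (I).

### 4.4 Step 3: Removing the Clipping

It remains to show that $\hat x^k$ has no large outliers, which the clipping would conceal. Fix $k$, and let $S_k=\{i:|\hat x_i^k|>M\}$. By (13) and (14),
$$\tfrac M2\sqrt{|S_k|}\le\operatorname{ex}_{M/2}([\hat x^k]_M)\le C\epsilon\sqrt n.$$
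Hence w.o.p. $|S_k|\le s:=C\epsilon^2n/M^2$.

Now fix a deterministic set $S$ with $|S|\le s$. Set the rows of $A_k$ indexed by $S$ to zero, and rerun (12) with the resulting matrix and the same noise. Mark this run with primes. On $\mathcal E$, for all $j$,
$$\|\tilde x^j-\tilde x'^j\|+\|a^j-a'^j\|\le CM\sqrt s\le C\epsilon\sqrt n. \tag{15}$$
To see this, argue by induction. At a step with the parity of $k$, the modification directly affects only the output coordinates in $S$, and these are clipped to $[-M,M]$. At a step of the other parity, it removes the contribution of the input coordinates in $S$, which has norm at most $\|A\|M\sqrt s$. Earlier differences grow by at most a constant factor.

By (12) and (15), on $\mathcal E$,
$$\|\hat x^k_S\|\le\|(A_ka'^k)_S\|+C\epsilon\sqrt n,\qquad \|a'^k\|\le C\sqrt n.$$
The vector $a'^k$ is independent of the deleted rows. Given $a'^k$ with $\|a'^k\|\le C\sqrt n$, the entries of $(A_ka'^k)_S$ are independent and uniformly sub-Gaussian. Hence
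$$P\big(\mathcal E,\ \|(A_ka'^k)_S\|\ge\epsilon\sqrt n\big)\le2^se^{-cn\epsilon^2}.$$
There are at most $\exp(Cs\log n)=\exp(o(n\epsilon^2))$ sets $S$. A union bound gives $\hat x^k_{S_k}\approx0$ w.o.p.

It follows that $\hat x^k\approx[\hat x^k]_M\approx\tilde x^k$. Also $a^k\approx f_k(\tilde x)$ by (14). Thus $\operatorname{def}_A(\tilde x)\approx0$, and Lemma 1 gives $x\approx\tilde x$. The lemma now follows from (14). ∎

## 5 Proof of Theorem 2

### 5.1 Interleaving Lemma

A *labeling* is a map from $\{1,\dots,N\}$ to a fixed finite set. The *type* of a tuple of labelings is their joint empirical distribution.

**Lemma 4.** *Let $\mathcal G_s=\sigma(\mathcal G_{s-1},V_s)$ for $s=1,\dots,m$, where $V_s$ has $N$ i.i.d. entries and is independent of $\mathcal G_{s-1}$. Let $(\ell_s)$ and $(\tilde\ell_s)$ be two sequences of labelings. Suppose that for each $s$:*

- *one of $\ell_s,\tilde\ell_s$, called free, is $\mathcal G_{s-1}$-measurable;*
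- *the other, called drawn, is given at each site $i$ by one fixed function of $V_{s,i}$ and the earlier labels of $i$ in its own sequence.*

*Suppose that the types of the two sequences converge in probability to the same law. Then, on an extended probability space, there is a uniform permutation $\pi$, independent of $\mathcal G_0$, such that $\ell_s(\pi(i))=\tilde\ell_s(i)$ for all $s$ and all but $o_P(N)$ sites $i$.*

*Proof.* We construct corrected sequences $\ell',\tilde\ell'$ whose types agree exactly. Suppose that this has been done before step $s$. On each side, the corrected earlier labels divide the sites into classes, and corresponding classes have equal sizes.

Leave the free labeling unchanged. On the drawn side, apply the given function to $V_{s,i}$ and the corrected earlier labels. Then change as few labels as possible so that the counts in every class agree with those on the free side. Choose uniformly among the ways of doing so.

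By induction, the corrected and original labels differ at $o_P(N)$ sites. Indeed, before the last adjustment the two types differ by $o_P(1)$, because the original types do.

Let $\mathcal H_s$ be generated by $\mathcal G_s$ and the corrections through step $s$. Given $\mathcal H_{s-1}$, the law of the corrected drawn labeling is invariant under permutations within classes. It is therefore uniform among the labelings with the required counts. Let
$$\mathcal M_s=\{\pi:\ \ell'_j\circ\pi=\tilde\ell'_j\text{ for all }j\le s\},$$
and, given $\mathcal H_m$, choose $\pi$ uniformly from $\mathcal M_m$.

Suppose that $\pi$ is uniform on $\mathcal M_s$ given $\mathcal H_s$. The size of $\mathcal M_s$ depends only on the counts, so it is $\mathcal H_{s-1}$-measurable. A permutation $\pi_0\in\mathcal M_{s-1}$ belongs to $\mathcal M_s$ exactly when the corrected drawn labeling equals the free labeling transported by $\pi_0$. Given $\mathcal H_{s-1}$, this event has the same probability for every such $\pi_0$. Thus $\pi$ is uniform on $\mathcal M_{s-1}$ given $\mathcal H_{s-1}$. Descending to $s=0$ proves the lemma. ∎

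### 5.2 Reduction to Separable Functions

Put $\Psi=H^*H-I$ and $W=A^*A-I=\Pi^*D\Psi D\Pi$. Since $\Psi^2=(\delta^{-1}-2)\Psi+\Omega I$, the matrix $\Psi$ satisfies the hypotheses of Fact 4.

Let $\nu\sim\mathcal N(0,I_N)$ be independent of $W$. In this section we consider the recursion
$$x^k=Wf_k(x^1,\dots,x^{k-1},\nu),\qquad k\le T, \tag{16}$$
with $L$-Lipschitz functions $f_k$. Its state evolution $\mathbf Z$ is centered Gaussian and independent of $\nu$, with
$$\mathbb EZ^k(Z^l)^*=\Sigma_{kl}I,\qquad \Sigma_{kl}=\tfrac\Omega N\,\mathbb E\langle f_k(\mathbf Z,\nu),f_l(\mathbf Z,\nu)\rangle.$$

**Lemma 5.** *Suppose that $\|\mathbb Ef_k(\mathbf Z,\nu)\|_\infty\le L$ for all $k$, and that $\mathbb E\langle Z^l,f_k(\mathbf Z,\nu)\rangle=0$ for $l<k$. Then $\phi(x,\nu)-\mathbb E\phi(\mathbf Z,\nu)=o_P(\sqrt N)$ for every sequence of $1$-Lipschitz functions $\phi$.*

*Proof.* Suppose that along some subsequence the deviation exceeds $\epsilon\sqrt N$ with probability at least $\epsilon$. We may assume that $\Sigma$ converges along it.

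Fix a small $\rho>0$, and let $\lfloor s\rceil$ be the point of $\rho\mathbb Z\cap[-1/\rho,1/\rho]$ nearest to $s$. For each $\rho$ we will pass to a further subsequence. We write $o_\rho(1)$ for a quantity that tends to zero when first $N\to\infty$ and then $\rho\to0$.

*Step 1: a Gaussian process and its scalar model.* Let $G^k$ and $\xi^k$ be independent standard Gaussian vectors. For a lower triangular matrix $R$, built row by row below, put
$$\hat Z^k=\sum_{l\le k}R_{kl}G^l,\qquad a^k=\lfloor f_k(\hat{\mathbf Z},\nu)+\rho\xi^k\rceil,\qquad b^k=\lfloor G^k\rceil.$$
Suppose that the first $k-1$ rows of $R$ have been chosen. Consider the joint empirical law of the coordinates of $(a^1,b^1,\dots,b^{k-1},a^k)$ before rounding. Its integrals against Lipschitz functions concentrate by Fact 1, and its means form a tight family. Along a subsequence it therefore converges in probability to a deterministic law, whose marginals have no atoms. So the type after rounding also converges.

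Let $\mathsf K_k$ be the conditional law of the last label given the earlier ones under the limiting type. Because of the independent term $\rho\xi^k$, it is almost surely not a point mass.

Take independent scalars $\mathsf G_k\sim\mathcal N(0,1)$ and $\mathsf U_k\sim\mathrm{Unif}[0,1]$. Set $\mathsf b_k=\lfloor\mathsf G_k\rceil$. Draw $\mathsf a_k$ from $\mathsf K_k$, given $(\mathsf a_l,\mathsf b_l)_{l<k}$, by applying the quantile function to $\mathsf U_k$. By induction, the law of these scalar labels is the limiting type of $(a^k,b^k)_k$. Define
$$\gamma_{kl}=\mathbb E\,\mathsf a_k\mathsf G_l,\qquad \mathsf Q_k=\mathsf a_k-\sum_{l<k}\gamma_{kl}\mathsf G_l.$$
Given $(\mathsf G_l,\mathsf U_l)_{l<k}$, the variable $\mathsf Q_k$ has positive variance. Hence the matrix $(\Omega\,\mathbb E\,\mathsf Q_i\mathsf Q_j)_{i,j\le k}$ is positive definite. Its Cholesky factor supplies row $k$ of $R$.

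*Step 2: $RR^*=\Sigma+o_\rho(1)$ and $\gamma_{kl}=o_\rho(1)$ for $l<k$.* Assume this for indices below $k$. Write the leading $(k-1)\times(k-1)$ block of $R$ as $(RR^*)_{<k}^{1/2}O$ with $O$ orthogonal. Let $\mathbf Z'$ be obtained by applying $\Sigma_{<k}^{1/2}O$ to $(G^l)_{l<k}$. Then $\mathbf Z'$ has the law of $(Z^l)_{l<k}$, and $\mathbb E\|Z'^l-\hat Z^l\|^2=o_\rho(1)N$.

For $l\le k$, the coordinates of $f_l(\mathbf Z',\nu)$ have bounded means and, by Fact 1, bounded fourth moments. Consequently
$$\mathbb E\|a^l-f_l(\mathbf Z',\nu)\|^2=o_\rho(1)N. \tag{17}$$
Convergence of types now gives $\Omega\,\mathbb E\,\mathsf a_k\mathsf a_l=\Sigma_{kl}+o_\rho(1)$ for $l\le k$. For $l<k$ it gives
$$\gamma_{kl}=\mathbb E\,\mathsf a_k\mathsf b_l+o_\rho(1)=\tfrac1N\mathbb E\langle f_k(\mathbf Z',\nu),G^l\rangle+o_\rho(1).$$
The last expectation vanishes by hypothesis, because $\mathbb E[G^l\mid\mathbf Z',\nu]$ is a linear combination of the $Z'^j$. This completes the induction. Taking $k=T+1$ in the construction of $\mathbf Z'$ shows that $\hat{\mathbf Z}$ is within $o_\rho(1)\sqrt N$ in $L^2$ of a copy of $\mathbf Z$ independent of $\nu$.

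*Step 3: a separable run.* Let $U^k$ be independent vectors with i.i.d. uniform entries. The variable $\mathsf a_k$ is a step function of $(\mathsf G_{<k},\mathsf U_{\le k})$. Approximate it within $1/m$ in $L^2$ by a bounded Lipschitz function, and subtract the projection onto the span of $\mathsf G_1,\dots,\mathsf G_{k-1}$. Call the result $\mathsf Q_k^m$. The corresponding Cholesky factors $R^m$ converge to $R$, so they are invertible for large $m$.

Define vectors $g^k$ recursively by
$$\sum_{l\le k}R^m_{kl}g^l=D\Psi D\;\mathsf Q^m_k(g^{<k},U^{\le k}),$$
with $\mathsf Q_k^m$ applied coordinatewise. Fact 4 applies to the left-hand sides. It shows that the empirical law of $(g,U)$ converges to the law of $(\mathsf G,\mathsf U)$ in Wasserstein-2 distance, in probability.

Let $\tilde a^k,\tilde b^k$ be obtained by applying the step functions $\mathsf a_k,\mathsf b_k$ coordinatewise to $(g,U)$. Let $m\to\infty$ sufficiently slowly with $N$. Then the convergence above persists, the labels $(\tilde a^k,\tilde b^k)_k$ have the same limiting type as $(a^k,b^k)_k$, and
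$$D\Psi D\Big(\tilde a^k-\sum_{l<k}\gamma_{kl}g^l\Big)=\sum_{l\le k}R_{kl}g^l+o_P(\sqrt N). \tag{18}$$

*Step 4: matching the two processes.* Apply Lemma 4 with $\mathcal G_0=\sigma(D,\nu,\xi^1,\dots,\xi^T)$, $V_{2k-1}=U^k$ and $V_{2k}=G^k$.

- At step $2k-1$, the labeling $a^k$ is free, since it depends only on $\nu,\xi^k,G^{<k}$. The labeling $\tilde a^k$ is drawn.
- At step $2k$, the labeling $\tilde b^k$ is free, since it depends only on $D,U^{\le k}$. The labeling $b^k$ is drawn.

We obtain a uniform permutation matrix $\Pi$, independent of $(D,\nu)$, with
$$\Pi a^k=\tilde a^k+o_P(\sqrt N),\qquad \Pi b^k=\tilde b^k+o_P(\sqrt N).$$
Use this $\Pi$ to form $W$, so that $(W,\nu)$ has the required law.

The vectors $G^k$ and $g^k$ are close to their roundings, so $\Pi G^k$ is close to $g^k$. By (17), (18) and Step 2, with probability $1-o_\rho(1)$ consecutive terms of the following list differ by $o_\rho(1)\sqrt N$:
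$$Wf_k(\hat{\mathbf Z},\nu),\qquad Wa^k,\qquad \Pi^*D\Psi D\,\tilde a^k,\qquad \Pi^*\sum_{l\le k}R_{kl}g^l,\qquad \hat Z^k.$$
Thus $\hat{\mathbf Z}$ nearly solves (16). Since $\|W\|$ is bounded, the induction of Lemma 1 gives $\|x-\hat{\mathbf Z}\|=o_\rho(1)\sqrt N$ with probability $1-o_\rho(1)$. For small $\rho$, Step 2 and Fact 1 contradict the choice of the original subsequence. ∎

### 5.3 Proof of Theorem 2

Let $s=\sigma\sqrt\delta$. Since $AA^*=\delta^{-1}I$, we may realize the noise as $w=sA\nu$. Then (3) becomes
$$v^t=\beta_0+s\nu+x^{t+1},\qquad x^{t+1}=Wf_{t+1},\qquad f_{t+1}=\beta_0+s\nu-\beta^t,$$
where $\beta^t=\tilde\eta_{t-1}(\beta_0+s\nu+x^t)$ for $t\ge1$. This has the form (16), and $s^2+\Sigma_{11}=\tau_0^2$.

Suppose that $s\nu+Z^t$ has variance $\tau_{t-1}^2$, and evaluate $\beta^t$ at $x^t=Z^t$. The choice of $\alpha_{t-1}$ gives $\mathbb E\langle s\nu+Z^t,\beta^t\rangle=0$. By Gaussian regression on $s\nu+Z^t$, also $\mathbb E\langle\nu,\beta^t\rangle=0$ and $\mathbb E\langle Z^l,\beta^t\rangle=0$ for $l\le t$. This verifies the orthogonality hypothesis of Lemma 5, and it gives
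$$s^2+\Sigma_{t+1,t+1}=s^2+\Omega\big(s^2+\mathbb E\|\beta^t-\beta_0\|^2/N\big)=\tau_t^2.$$
The entries of $\mathbb Ef_{t+1}$ are bounded, because those of $\beta_0$ and $\eta_{t-1}$ are.

Lemma 5, with a larger $L$, proves the theorem for Lipschitz test functions. PL functions follow as in Section 3.4. ∎

## 6 Proof of Theorem 3

In this section $X\simeq Y$ means $\|X-Y\|=o_P(\sqrt n)$. Statement 2 clearly implies statement 3.

### 6.1 Statement 1 Implies Statement 2

It suffices to find, within any subsequence, a further subsequence along which state evolution holds.

The vectors $\bar u^k$ lie in $\mathbb R^N$ for odd $k$ and in $\mathbb R^n$ for even $k$. We make the following construction in each of these two spaces, using the same letters for both. Let $S$ consist of the $s=\lceil n/M\rceil$ coordinates where $\max_k|\bar u^k_i|$ is largest, with $M=n^{1/30}$. Outside $S$, the entries of $\bar u^k$ are $O(\sqrt M)$.

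Apply Gram–Schmidt to the vectors $\bar u^k_S/\sqrt n$. Pass to a subsequence along which the norms of the residuals converge, and discard each vector whose residual tends to zero. This gives a matrix $V$ with at most $T$ orthonormal columns, supported on $S$, such that
$$\max_{i,j}|V_{ij}|\to0,\qquad \operatorname{dist}(\bar u_S^k,\operatorname{span}V)=o(\sqrt n).$$
Let $Q$ be the orthogonal projection onto $\operatorname{span}V\oplus\mathbb R^{S^c}$, and $Q^\perp=I-Q$. Since $s=o(n)$, every sequence $x$ for which state evolution holds satisfies
$$Q^\perp x^k\simeq0,\qquad Q^\perp f_k(x)\simeq0. \tag{19}$$

Let $A'$ agree with $A$, except that its rows and columns indexed by $S$ have independent $\mathcal N(0,1/n)$ entries. We prove state evolution in turn for $A'$, $QA'Q$, $QAQ$ and $A$.

**The matrix $A'$.** Its law is invariant under rotations of the coordinates in $S$, on either side. With high probability, a uniformly random rotation makes all entries of all $\bar u_S^k$ at most $C\sqrt{M\log n}\le M/4$ in absolute value. Fix such rotations. In the rotated coordinates Lemma 3 applies with $\epsilon=1/M$.

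**The matrix $QA'Q$.** By (6) and (19), $x(A')$ has defect $o_P(\sqrt n)$ for $QA'Q$. Lemma 1 gives $x(QA'Q)\simeq x(A')$.

**The matrix $QAQ$.** The rows of $\sqrt nA_{S^c,S}V$ are independent. Since the entries of $V$ tend to zero, these rows converge uniformly to a standard Gaussian vector in Wasserstein-2 distance, by the Lindeberg central limit theorem. The same holds for the columns of $\sqrt nV^*A_{S,S^c}$.

Couple each of these rows and columns optimally with its counterpart for $A'$. The $(S,S)$ blocks of both matrices have operator norm $O_P(\sqrt{s/n})$. Hence $\|QAQ-QA'Q\|\to0$ in probability. By Lemma 1, state evolution holds for $x^\circ=x(QAQ)$.

**The matrix $A$.** We show that $\operatorname{def}_A(x^\circ)\simeq0$. By (19) and the bound on the $(S,S)$ block, it suffices to prove
$$Q^\perp Bu\simeq0,\qquad\text{where } B=(A_k)_{S,S^c},\quad u=f_k(x^\circ)_{S^c}. \tag{20}$$
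Given the entries of $A$ outside $B$, the vector $u$ is a function $u(Y)$ of $Y=\sqrt nB^*V$ alone. Fix a unit vector $v$ in the range of $Q^\perp$, and put $Y'=\sqrt nB^*v$. The rows $(Y_i,Y_i')$ are independent, centered and uniformly sub-Gaussian.

We claim that $Y_i$ and $Y'_i$ are asymptotically independent. The characteristic function $\chi$ of any $\sqrt nA_{ij}$ satisfies
$$\chi(a+b)=\chi(a)\chi(b)(1-ab)+O\big(|ab|(|a|+|b|)\big).$$
Multiply over $j\in S$, where $(a_j)$ is a fixed linear combination of the columns of $V$ and $(b_j)$ is a fixed multiple of $v$. The errors sum to $O(\max_j|a_j|)\to0$. Also $\prod_j(1-a_jb_j)\to1$, because $\sum_ja_jb_j=0$. By compactness, the law of $(Y_i,Y_i')$ is within $o(1)$ in Wasserstein-2 distance of the product of its marginals, uniformly in $i$ and $v$.

Couple $(Y,Y')$ row by row with a pair $(\tilde Y,\tilde Y')$ having these product laws. The row differences $\Delta_i$ are independent and uniformly sub-Gaussian, and they tend to zero in $L^2$. So $\mathbb E\exp(c\|\Delta_i\|^2)\to1$. For fixed $\epsilon\in(0,1)$, it follows that
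$$\|Y-\tilde Y\|+\|Y'-\tilde Y'\|\le\epsilon\sqrt n$$
outside an event of probability $e^{-cn\epsilon^2+o(n)}$.

If also $\|A\|\le C$, then Lemma 1 gives $\|u(Y)-u(\tilde Y)\|\le C\epsilon\sqrt n$ and $\|u(\tilde Y)\|\le C\sqrt n$. The vector $\tilde Y'$ is independent of $u(\tilde Y)$, so Hoeffding's inequality controls $\langle\tilde Y',u(\tilde Y)\rangle$. Altogether,
$$P\big(\|A\|\le C,\ |\langle v,Bu\rangle|\ge C'\epsilon\sqrt n\big)\le e^{-cn\epsilon^2+o(n)}.$$
The unit sphere in the range of $Q^\perp$ has a $\frac12$-net of size $5^s=e^{o(n)}$. A union bound proves (20), and Lemma 1 gives $x(A)\simeq x^\circ$. ∎

### 6.2 Statement 3 Implies Statement 1

Suppose that statement 3 holds and statement 1 fails. Let $k$ be the first index for which $\|\bar u^k\|_\infty$ is not $o(\sqrt n)$. Along a subsequence there are coordinates $j=j_n$ with $|\bar u_j^k|/\sqrt n\to m>0$. By statement 3, $f_l(x)_j\simeq\bar u^l_j$ for all $l$ with the parity of $k$.

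Let $a$ be column $j$ of $A_k$, and let $x^\circ$ be the run with this column set to zero. Then $x^\circ$ is independent of $a$.

By induction, $x^l\simeq x^{\circ l}$ for $l<k$. Indeed, at a step with the parity of $k$, the column contributes $f_l(x)_j\,a\simeq0$. At a step of the other parity, it contributes $\langle a,f_l(x^\circ)\rangle=O_P(1)$ to one coordinate, up to earlier errors.

At step $k$ we obtain $x^k\simeq x^{\circ k}+m\xi$, where $\xi$ is a vector of i.i.d. signs independent of $x^\circ$. Since $\cos(\vartheta\pm\pi/2)=\mp\sin\vartheta$,
$$\frac1{n_k}\sum_i\cos\Big(\frac{\pi x_i^k}{2m}\Big)\to0\quad\text{in probability}.$$
This average is $O(n^{-1/2})$-Lipschitz in $x$. State evolution predicts the value $\exp(-\pi^2\Sigma_{kk}/(8m^2))$, which is bounded away from zero. This is a contradiction. ∎

## Appendix A: Cited Facts

**Fact 1** (Gaussian concentration; see [25]). A $1$-Lipschitz function of a standard Gaussian vector deviates from its mean, or from its median, by more than $s$ with probability at most $2e^{-cs^2}$.

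**Fact 2** ([25, Theorems 4.4.5 and 4.6.1]). Let $B$ be an $m\times s$ matrix with entries as in (I). Then $\|B\|\le C\sqrt{(m+s)/n}$ with probability at least $1-2e^{-(m+s)}$. If $m=n$, $s\le C\epsilon^2n$ and $\epsilon\le1$, then $\|B^*B-I\|\le C'\epsilon$ with probability at least $1-2e^{-n\epsilon^2}$.

**Fact 3** (see [26]). For matrices $U,U'$ of equal size, and positive semidefinite matrices $\Gamma,\Gamma'$,
$$\|(U^*U)^{1/2}-(U'^*U')^{1/2}\|_F\le\sqrt2\,\|U-U'\|_F,\qquad \|\Gamma^{1/2}-\Gamma'^{1/2}\|\le\|\Gamma-\Gamma'\|^{1/2}.$$

**Fact 4** (a special case of Dudeja, Sen and Lu [14, Theorem 2]). Let $\Psi$ be a deterministic symmetric $N\times N$ matrix of bounded operator norm. Suppose that all entries of $\Psi$ and of $\Psi^2-\Omega I$ are at most $N^{-1/2+o(1)}$ in absolute value. Let $D$ be a diagonal matrix of i.i.d. uniform signs. Let $U$ be an independent $N\times T$ matrix with i.i.d. $\mathrm{Unif}[0,1]$ entries. For fixed Lipschitz functions $\varphi_k$, applied coordinatewise, set
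$$z^k=D\Psi D\,\varphi_k(z^1,\dots,z^{k-1},U).$$
Let $\mathsf U$ be uniform on $[0,1]^T$. Let $(\mathsf Z_k)$ be centered Gaussian and independent of $\mathsf U$, with $\mathbb E\,\mathsf Z_k\mathsf Z_l=\Omega\,\mathbb E\,\varphi_k(\mathsf Z,\mathsf U)\varphi_l(\mathsf Z,\mathsf U)$. Suppose that $\mathbb E\,\mathsf Z_l\varphi_k(\mathsf Z,\mathsf U)=0$ for $l<k$. Then the empirical law of the rows of $(z,U)$ converges to the law of $(\mathsf Z,\mathsf U)$ in Wasserstein-2 distance, in probability.

## Appendix B: Concentration for Gaussian Matrices

The following lemma uses Bolthausen's conditioning method [27], in the explicit form found in [8, 28]. Reeves [8] proves sharper bounds when $\Sigma$ is well conditioned. We give a proof because we need constants that do not depend on the smallest eigenvalue of $\Sigma$.

**Lemma 6.** *Consider (6) under (7), with i.i.d. $\mathcal N(0,1/n)$ entries. For every $1$-Lipschitz $\phi$ and every $\epsilon\in[n^{-1/5},1]$, w.o.p. $\phi(x)\approx\mathbb E\phi(\mathbf Z)$.*

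*Proof.* Put $\rho=n^{-1/5}$.

*Construction.* We define a sequence $X$ recursively. Let $u^k=f_k(X)$. Choose a unit vector $e^k$, orthogonal to the earlier $e^l$ of the same parity, so that $u^k=\sqrt n\sum_{l\le k}R_{kl}e^l$. Here $R_{kl}=0$ for opposite parities. Let $P_k$ project onto $\operatorname{span}\{e^j:j\prec k\}$. With a fresh standard Gaussian vector $\xi^k$, set
$$g^k=\sqrt n\,(I-P_k)A_ke^k+P_k\xi^k,\qquad X^k=\sum_{l\le k}R_{kl}g^l.$$

The vector $e^k$ is determined by $g^1,\dots,g^{k-1}$. By induction, given these vectors, the compression of $A$ to the orthogonal complements of the earlier $e^j$ has i.i.d. Gaussian entries. Step $k$ reveals one row or column of this compression. Hence the $g^k$ are independent standard Gaussian vectors.

For $j\prec k$ we have $\langle e^j,A_ke^k\rangle=\langle A_je^j,e^k\rangle=\langle g^j,e^k\rangle/\sqrt n$. Therefore
$$\sqrt nA_ke^k=g^k+\sum_{j\prec k}e^j\big(\langle g^j,e^k\rangle-\langle g^k,e^j\rangle\big). \tag{21}$$

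*Uniform concentration.* Let $\mathcal B_k$ be the set of $k\times k$ matrices $B$ that vanish at opposite parities and satisfy $BB^*=\Sigma_{\le k}$. For $B\in\mathcal B_k$, the vectors $Z^i[B]=\sum_lB_{il}g^l$ have the joint law of $(Z^i)_{i\le k}$. For $B\in\mathcal B_{k-1}$ and $j\prec k$,
$$\tfrac1n\mathbb E\langle g^j,f_k(\mathbf Z[B])\rangle=\sum_{i\prec k}\lambda_{ki}B_{ij}. \tag{22}$$
Indeed, regard the two sides as vectors indexed by $j$. They have the same image under $B$, by (7). Both are orthogonal to $\ker B$; for the left side, this is because $\sum_ja_jg^j$ is independent of $\mathbf Z[B]$ when $Ba=0$.

Consider the quantities
$$\tfrac1n\langle f_i(\mathbf Z[B]),f_l(\mathbf Z[B])\rangle,\qquad \tfrac1n\langle g^j,f_k(\mathbf Z[B])\rangle,\qquad \tfrac1{\sqrt n}\phi(\mathbf Z[B]),$$
for all indices and matrices $B$ for which they are defined. By Fact 1 and polarization, each is within $\rho^2$ of its mean with probability at least $1-Ce^{-cn\rho^4}$. When $\|g\|\le C\sqrt n$, each is $C$-Lipschitz in $B$. The sets $\mathcal B_k$ have $\rho^2$-nets of polynomial size. So, with probability $1-o(1)$, all these quantities are within $C\rho^2$ of their means simultaneously. We work on this event.

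*Comparison of $R$ with $\Sigma$.* We claim that $R_{\le k}$ is within $C\rho$ of some $B_k\in\mathcal B_k$. Assume this for $k-1$. Then $\|u^i-f_i(\mathbf Z[B_{k-1}])\|\le C\rho\sqrt n$ for $i\le k$.

For each parity, the Gram matrix of the $u^i/\sqrt n$ is the corresponding block of $R_{\le k}R_{\le k}^*$. The Gram matrix of the $f_i(\mathbf Z[B_{k-1}])/\sqrt n$ is within $C\rho^2$ of the corresponding block of $\Sigma_{\le k}$. Fact 3 gives
$$\big\|(R_{\le k}R_{\le k}^*)^{1/2}-\Sigma_{\le k}^{1/2}\big\|\le C\rho.$$
Write $R_{\le k}=(R_{\le k}R_{\le k}^*)^{1/2}O$, with $O$ orthogonal and preserving parity. Then $B_k=\Sigma_{\le k}^{1/2}O$ proves the claim.

It follows that $|\phi(X)-\mathbb E\phi(\mathbf Z)|\le C\rho\sqrt n$ and, by (22),
$$\tfrac1n\langle g^j,u^k\rangle=\sum_{i\prec k}\lambda_{ki}R_{ij}+O(\rho)\qquad(j\prec k).$$

*Conclusion.* Each $\langle g^l,e^j\rangle$ with $j\prec l$ is standard Gaussian. With probability $1-o(1)$, all of them are at most $\log n$ in absolute value. Then (21) yields
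$$A_ku^k=X^k+\sum_{j\prec k}e^j\frac{\langle g^j,u^k\rangle}{\sqrt n}+O(\log n)=X^k+\sum_{i\prec k}\lambda_{ki}u^i+O(\rho\sqrt n).$$
By Lemma 1, $|\phi(x)-\mathbb E\phi(\mathbf Z)|\le C\rho\sqrt n$ with probability $1-o(1)$.

On $\{\|A\|\le C\}$, the map $A\mapsto\phi(x(A))$ is $C\sqrt n$-Lipschitz in Frobenius norm. Extend it to all matrices with the same Lipschitz constant. The median of the extension is within $C\rho\sqrt n$ of $\mathbb E\phi(\mathbf Z)$, and Fact 1 completes the proof. ∎
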